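\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{Isomorphisms of simple quotientopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cover graph of a lattice quotient of the weak order is regular when its quotientope is a simple polytope.
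We decide when two such graphs are isomorphic, by an explicit list of moves on the minimal contracted arcs.
This gives the generating function of their isomorphism classes, whose enumeration was left open by Hoang and M\"utze.
We also show that the number of isomorphism classes is doubly exponential when regularity is dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The lattice quotients of the weak order on~$\mathfrak{S}_n$ include the boolean, Tamari, Cambrian and permutree lattices~\cite{Rea06,PP18}.
N.~Reading encoded them by sets of arcs~\cite{Rea15} and realized them by fans~\cite{Rea05}.
V.~Pilaud and F.~Santos proved that their cover graphs, called quotient graphs, are the graphs of polytopes, called quotientopes~\cite{PS19}.
Distinct congruences can have the same quotient graph.
For instance, all Cambrian congruences of~$\mathfrak{S}_n$ give the graph of the associahedron.

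H.~Hoang and T.~M\"utze began the study of these graphs in~\cite{HM21}.
They characterized the congruences whose graph is regular, and counted the vertex-transitive graphs up to isomorphism.
For regular graphs, they computed the numbers $1, 3, 10, 51, 335, 2909$ of isomorphism classes for~$2 \le n \le 7$, and left the general count open~\cite[Table~1]{HM21}.
Some related cases are understood.
T.~Manneville and V.~Pilaud described the isomorphisms between graph associahedra~\cite{MP17}, which covers the congruences generated by up arcs.
V.~Pilaud found sign changes that preserve the nested complex of a signed tree~\cite{Pil13}, and V.~Pilaud and V.~Pons classified the permutreehedra up to isometry~\cite{PP18}.

Our main result solves the isomorphism problem for all regular quotient graphs (Theorem~\ref{thm:main}).
We encode the congruence by a pair of unit interval graphs, which splits into irreducible components.
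Two irreducible pairs give the same quotient graph exactly when they are related by the two obvious symmetries and by three moves, called switches, flips and twists.
Switches are the sign changes of~\cite{Pil13}.
Flips and twists occur at minimal contracted arcs with two interior points.

The proof works in the dual simplicial complex, whose vertices are bipartitions of~$[n]$.
We obtain this complex in Section~\ref{sec:complex} from the description of the faces of simple quotientopes by E.~Barnard, J.-C.~Novelli and V.~Pilaud~\cite{BNP25}.
As in~\cite{MP17}, we try to read the two parts of a bipartition from the join factors of its link.
Here a link can have up to four factors, and an isomorphism can regroup them or exchange the two parts.
After checking the moves in Section~\ref{sec:moves}, we show in Section~\ref{sec:rigidity} that flips and twists undo every regrouping, that switches undo every exchange up to a global symmetry, and that what remains is a permutation of~$[n]$.

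Finally, we compute in Section~\ref{sec:enumeration} the generating function of the isomorphism classes.
It reproduces the six values of~\cite{HM21}, continues with $29412$ and~$325594$, and its coefficients have order~$16^n/n^3$.
We do not classify the non-regular quotient graphs, but we prove that they fall into~$2^{\Theta(2^n)}$ isomorphism classes.

\section{Lattice congruences and diagrams}

This section fixes the notation and states the classification.
We write $[i,j] = \{i,\dots,j\}$, $[n] = [1,n]$ and~${]i,j[} = [i+1,j-1]$.
The letters~$s$ and~$t$ denote signs in~$\{+,-\}$.

\subsection{Quotient graphs}

An \defn{arc} is a quadruple~$(i,j,A,B)$ with~$1 \le i < j \le n$ and~$A \sqcup B = {]i,j[}$.
It passes \defn{above} the points of~$A$ and \defn{below} those of~$B$.
It labels the cover relations of the weak order that exchange the adjacent entries~$i$ and~$j$, with the values of~$A$ before them and those of~$B$ after them.
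It is an \defn{up arc} if~$B = \varnothing$ and a \defn{down arc} if~$A = \varnothing$.
Its \defn{subarcs} are its restrictions to the subintervals of~$[i,j]$.

A lattice congruence contracts all or none of the cover relations with a given label, and the sets of uncontracted arcs are exactly the sets closed under subarcs~\cite{Rea15}.
As in~\cite{HM21}, we only consider \defn{essential} congruences, which contract no arc with~$j = i+1$.
The \defn{quotient graph} is the cover graph of the quotient lattice.
It is the graph of an $(n-1)$-dimensional \defn{quotientope}, whose normal fan is the \defn{quotient fan}~\cite{Rea05,PS19}.

\begin{theorem}[\cite{HM21,DIRRT23,BNP25}]
\label{thm:simple}
The quotient graph is regular if and only if the quotientope is simple, if and only if every subarc minimal contracted arc is an up arc or a down arc.
\end{theorem}

These congruences are called \defn{simple}.

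\subsection{Diagrams}

\begin{definition}
A \defn{diagram} on~$[n]$, or on any finite chain, is a pair~$w = (G^+,G^-)$ of graphs on~$[n]$ such that each~$G^s$ contains all edges~$\{i,i+1\}$, and contains~$\{i',j'\}$ whenever it contains~$\{i,j\}$ and~$i \le i' < j' \le j$.
We write~$i \sim_s j$ for adjacency in~$G^s$.
\end{definition}

By Theorem~\ref{thm:simple}, simple congruences are in bijection with diagrams: $i \sim_+ j$ (resp.~$i \sim_- j$) when the down (resp.~up) arc from~$i$ to~$j$ is uncontracted.

An \defn{$s$-gap} is an interval~${]i,k[}$ such that~$\{i,k\}$ is a non-edge of~$G^s$ with~$[i,k]$ inclusion minimal.
A diagram thus amounts to two arbitrary antichains of nonempty subintervals of~$[2,n-1]$.
A point~$p$ is an \defn{$s$-cut} if~$\{p\}$ is an $s$-gap, that is, if~$p-1 \not\sim_s p+1$.
A gap with at least two points is \defn{long}.
Note that a long $s$-gap contains no $s$-cut.
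We constantly use the following immediate facts.
\begin{enumerate}[(D1)]
\item A set is connected in~$G^s$ if and only if any two consecutive elements of it are $s$-adjacent.
\item A connected set~$A$ and its neighbors form an interval, and a connected set that avoids this interval lies on one side of it.
\item The points~$p$ and~$p+1$ have the same $s$-neighbors in~$[1,p-1]$ (resp.~in~$[p+2,n]$) if and only if no $s$-gap ends at~$p$ (resp.~starts at~$p+1$).
\end{enumerate}

A \defn{double cut} is a cut of both signs, and a diagram is \defn{irreducible} if it has none.
If~$p_1 < \dots < p_k$ are the double cuts of~$w$, its \defn{components} are the irreducible diagrams induced on~$[1,p_1]$, $[p_1,p_2]$, \dots, $[p_k,n]$.
For~$k \in [n-1]$, the \defn{junction}~$k$ is the position between~$k$ and~$k+1$.
It is \defn{free} if no gap contains both of these points.

\subsection{The classification}

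\begin{definition}
\label{def:moves}
Two irreducible diagrams are \defn{equivalent} if they are related by a sequence of the following moves.
\begin{itemize}
\item The \defn{reversal} applies~$i \mapsto n+1-i$, and the \defn{swap} changes the signs of all gaps.
\item A \defn{switch} changes the signs of two cuts~$p$ and~$p+1$ that have opposite signs and lie in no long gap. It may also change the sign of a single cut~$2$ or~$n-1$ that lies in no long gap.
\item A \defn{flip} applies to a gap~$\{p,p+1\}$ containing exactly one cut, when the junctions~$p-1$ and~$p+1$ are free. It changes the signs of this gap and of this cut.
\item A \defn{twist} applies to a gap~$\{p,p+1\}$ formed by two cuts. If the junction~$p+1$ is free, it changes the signs of all gaps in~$[2,p+1]$. Symmetrically, if the junction~$p-1$ is free, it changes the signs of all gaps in~$[p,n-1]$.
\end{itemize}
\end{definition}

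The twist is named after a similar operation on quadrangulations~\cite[Sect.~2.4]{Cha16}.

\begin{example}
The diagram on~$[6]$ with $+$-gaps~$\{2,3\}, \{4,5\}$ and $-$-gaps~$\{2\}, \{3\}$ twists to the diagram with $+$-gaps~$\{2\}, \{3\}, \{4,5\}$ and $-$-gap~$\{2,3\}$.
The other moves do not relate these two diagrams.
\end{example}

\begin{theorem}
\label{thm:main}
The following are equivalent for two simple congruences of the weak order:
\begin{enumerate}[(i)]
\item their quotient graphs are isomorphic,
\item their quotientopes are combinatorially isomorphic,
\item the components of their diagrams can be matched so that matched components are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)~$\Longleftrightarrow$~(ii): The graph of a simple polytope determines its face lattice~\cite{BM87,Kal88}.

(ii)~$\Longleftrightarrow$~(iii): By Proposition~\ref{prop:complex} and Lemma~\ref{lem:factors}, it suffices to treat irreducible diagrams.
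This is done in Propositions~\ref{prop:moves} and~\ref{prop:rigidity}.
\end{proof}

\begin{example}
The permutree congruences of~\cite{PP18} are those without long gaps, so they admit no flip and no twist.
Consider an irreducible one.
If all points of~$[2,n-1]$ are cuts, its quotientope is an associahedron.
Otherwise, split~$[2,n-1]$ at the points that are not cuts.
Record the lengths of the first and last strings of cuts, and the numbers of $+$-cuts and of $-$-cuts in each other string.
Up to reversal and swap, this list is a complete invariant of the combinatorial type of the permutreehedron.
\end{example}

\begin{remark}
By~\cite[Sect.~6.3]{DIRRT23}, the regular quotient graphs are the exchange graphs of support $\tau$-tilting modules over the quotients of the preprojective algebras of type~$A$.
Theorem~\ref{thm:main} thus classifies these exchange graphs as well.
\end{remark}

\section{The complex of a diagram}
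\label{sec:complex}

We describe the simplicial complex dual to a simple quotientope (Section~\ref{subsec:rays}) and the links of its vertices (Section~\ref{subsec:links}).
From now on, each statement has a \defn{mirror} version obtained by reversal, which we use without restating it.

\subsection{Rays and compatibility}
\label{subsec:rays}

The rays below are those of~\cite{APR21}, and their compatibility parallels that of the signed tubes of~\cite{Pil13}.

\begin{definition}
A \defn{ray} of~$w$ is a partition~$X = (X^+,X^-)$ of~$[n]$ into two nonempty sets, with~$X^s$ connected in~$G^s$.
Its \defn{halves} are the sets~$X^s$, each equipped with its sign~$s$.
Two halves are \defn{apart} if they are disjoint, do not cover~$[n]$, and are not $s$-adjacent in case both have sign~$s$.
Two rays are \defn{compatible} if a half of one is apart from a half of the other.
Let~$\Delta(w)$ be the complex of sets of pairwise compatible rays.
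\end{definition}

Two compatible rays have a unique pair of apart halves.
This pair is \defn{bent} if its halves have the same sign, and \defn{straight} otherwise.
We write~$A^s$ for the set~$A$ seen as a half of sign~$s$, and~$L_k^s$ for the ray with halves~$[k]^s$ and~$[k+1,n]^{-s}$.

\begin{proposition}
\label{prop:complex}
The quotient fan of a simple congruence with diagram~$w$ realizes~$\Delta(w)$.
Each maximal face of~$\Delta(w)$ comes from a directed tree on~$[n]$: deleting an edge~$i \to j$ gives the ray~$X$ with~$i \in X^+$ and~$j \in X^-$.
\end{proposition}

\begin{proof}
We use~\cite[Sect.~4.2]{BNP25}.
It states that the cones of the fan correspond to the directed trees on the parts of a partition of~$[n]$ that satisfy the two conditions below.
The cone of a tree is given by~$x_i \le x_j$ whenever the node of~$i$ equals or precedes the node of~$j$, and its faces are obtained by contracting edges.
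\begin{enumerate}[(a)]
\item Two subtrees attached to a node~$J$ by outgoing (resp.~incoming) edges can be named~$L$ and~$R$ so that~$L < j < R$ for some~$j \in J$, and the up (resp.~down) arc from~$\max L$ to~$\min R$ is contracted.
\item If the nodes~$I$ and~$K$ are equal or adjacent, and~$i \in I$ and~$k \in K$ are consecutive in~$I \cup K$, then the arc joining~$i$ and~$k$ that passes above exactly the points whose node precedes~$I$ or~$K$ is uncontracted.
\end{enumerate}
By~(D1), a tree~$I \to K$ satisfies these conditions if and only if~$(I,K)$ is a ray.
A tree with three nodes contracts to two compatible rays, by~(a) if it is not a directed path.

Conversely, two compatible rays define a tree with three nodes.
It satisfies~(a) by~(D2).
As the congruence is simple, (b) only has to be checked on the maximal up and down subarcs of each arc.
For a tree~$I \to J \to K$, the ends of such a down subarc are consecutive in~$I$ or in~$I \cup J$, and those of such an up subarc are consecutive in~$K$ or in~$J \cup K$.
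So these subarcs are uncontracted.
For a tree~$I \to J \leftarrow K$, the sets~$I$ and~$K$ are not $+$-adjacent.
Hence each arc in~(b) has no interior point, or is a down arc with ends consecutive in~$I$ or in~$K$, or is an up arc with ends consecutive in~$J \cup K$ or in~$I \cup J$.
It is again uncontracted.
The case~$I \leftarrow J \to K$ is symmetric.

It remains to see that rays which pairwise span cones span a cone.
The maximal cones containing a given cone form an interval of the quotient lattice~\cite[Thm.~1.1]{Rea05}.
Pairwise intersecting intervals of a lattice have a common element, namely the join of their minima.
\end{proof}

A \defn{factor} of a complex of this kind is a connected component of its graph of incompatible pairs.
The complex is the join of its factors.
Let~$E_p$ (resp.~$F_p$) be the set of rays with a half contained in~$[1,p-1]$ (resp.~in~$[p+1,n]$).

\begin{lemma}
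\label{lem:factors}
The factors of~$\Delta(w)$ are the complexes of the components of~$w$.
\end{lemma}

\begin{proof}
If~$p$ is a double cut, the half of a ray that avoids~$p$ lies on one side of~$p$.
So~$\Delta(w)$ is the join of~$E_p$ and~$F_p$, which are the complexes of the diagrams induced on~$[1,p]$ and~$[p,n]$.

Assume now that~$w$ is irreducible.
The rays~$L_1^+,\dots,L_{n-1}^+$ form a maximal face, so every other ray is incompatible with one of them.
For~$1 < p < n$, both~$L_{p-1}^+$ and~$L_p^+$ are incompatible with~$L_{p-1}^-$ if~$p$ is not a $-$-cut, and with~$L_p^-$ if~$p$ is not a $+$-cut.
Hence there is a single factor.
\end{proof}

\subsection{Sides and flaps}
\label{subsec:links}

The \defn{side}~$X^s$ of a ray~$X$ is the set of rays that have a half apart from~$X^{-s}$.
This half is then strictly contained in~$X^s$.
Rays on different sides of~$X$ are compatible, so the link of~$X$ is the join of its two sides.

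\begin{lemma}
\label{lem:side}
Let~$U = X^s$ and~$V = X^{-s}$, and let~$N$ be the set of points of~$U$ that are $(-s)$-adjacent to~$V$.
Let~$w_U$ be the pair of graphs induced on~$U$, with all pairs of points of~$N$ added to the graph of sign~$-s$.
Then~$w_U$ is a diagram, and taking traces on~$U$ is an isomorphism from the side~$U$ of~$X$ to~$\Delta(w_U)$.
Halves of two of these rays are apart if and only if their traces are.
In particular, the maximal faces of this side have~$|U|-1$ elements.
\end{lemma}

\begin{proof}
Say~$s = +$.
By~(D2), $N \cup V$ is an interval.
Two consecutive points of~$U$ separated by points of~$V$ lie in~$N$.
Hence~$w_U$ is a diagram.

A ray~$(A,B)$ of~$w_U$ lifts to the ray~$(A, B \cup V)$ if~$B$ meets~$N$, and to the ray~$(A \cup V, B)$ otherwise.
Both lifts lie on the side~$U$.
Conversely, let~$Y$ have a half~$D$ apart from~$V$.
If~$D = Y^+$, then~$U \ssm D$ meets~$N$ and is connected in the second graph of~$w_U$.
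If~$D = Y^-$, then~$D$ lies on one side of~$N \cup V$, so some point~$z \in N$ lies between~$D$ and~$V$.
Consecutive points of~$U \ssm D$ are then consecutive in~$U$ or in~$Y^+$, so~$U \ssm D$ is connected in~$G^+$.
In both cases, $Y$ is the lift of its trace.

In a lift, $V$ joins the negative half exactly when this half meets~$N$.
So halves with apart traces are disjoint, and two negative halves are apart exactly when their traces are.
The only further case is that of two positive halves~$A \cup V$ and~$A'$, where~$A' \subseteq B$.
Then the point~$z \in A$ lies between~$A'$ and~$V$, so~$A'$ is $+$-adjacent to~$V$ only if it is $+$-adjacent to~$A$.
\end{proof}

\begin{definition}
Let~$w$ be irreducible.
A ray~$X$ has a \defn{left flap at~$p$} if, for some sign~$s$, the point~$p$ is a $(-s)$-cut, $[p] \subsetneq X^s$, and the successor of~$p$ in~$X^s$ is not $s$-adjacent to~$p-1$.
\defn{Right flaps} are defined by reversal.
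\end{definition}

In this situation~$p+1 \in X^{-s}$, since~$p$ is not an $s$-cut.
So a ray has at most one left flap, each of its halves then contains a point~$\ge p$, and~$2 \le p \le n-2$.
The rays~$L_k^s$ have no flap.

\begin{lemma}
\label{lem:flaps}
Let~$w$ be irreducible.
A nonempty side~$X^s$ consists of one \defn{main} factor, of the factor~$E_p$ if~$X^s$ carries a left flap at~$p$, and of the factor~$F_q$ if it carries a right flap at~$q$.
For a $(-s)$-cut~$p$, the set~$E_p$ is also the side~$[p]$ of~$L_p^s$.
\end{lemma}

We also call these factors~$E_p$ and~$F_q$ the \defn{flaps} of~$X$.

\begin{proof}
Keep the notation of Lemma~\ref{lem:side}.
Let~$a < p < b$ be consecutive in~$U$.
If~$p-1 \sim_{-s} p+1$, then either~$(a,b) = (p-1,p+1)$ or~$a, b \in N$, so~$p$ is not a $(-s)$-cut of~$w_U$.
Hence a double cut~$p$ of~$w_U$ is a $(-s)$-cut of~$w$, the set~$V$ lies on one side of~$p$, and~$a \not\sim_s b$.
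This means that~$X$ has a flap at~$p$.
Conversely, a flap at~$p$ makes~$p$ a double cut of~$w_U$.
For a left flap, $N$ avoids~$[1,p-1]$, so the rays of~$w_U$ with a half in~$[1,p-1]$ lift exactly to~$E_p$.
We conclude by Lemma~\ref{lem:factors}.
The last claim follows in the same way.
\end{proof}

A ray is \defn{thin} if one of its halves is a singleton, that is, if one of its sides is empty.

\section{Moves and isomorphisms}
\label{sec:moves}

This section proves that equivalent diagrams have isomorphic complexes.
We describe the isomorphisms explicitly, as we need them in Section~\ref{sec:rigidity}.

Fix two points~$p$ and~$p+1$.
We write a ray~$X$ as~$(\ell, ab, r)$, where~$\ell = X^+ \cap [1,p-1]$, $r = X^+ \cap [p+2,n]$, and~$a, b$ are the signs of the halves containing~$p, p+1$.
The empty and full choices of~$\ell$ or~$r$ are denoted by~$\zero$ and~$\one$.
For~$i,j \in \{p,p+1\}$, let~$\cL(i,j)$ be the set of all~$\ell$ such that~$\ell \cup \{i\}$ is connected in~$G^+$ and~$([1,p-1] \ssm \ell) \cup \{j\}$ is connected in~$G^-$.
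Define~$\cR(i,j)$ similarly for~$r$.
We use two direct consequences of the definitions.
\begin{enumerate}[(C1)]
\item Two rays that separate~$p$ from~$p+1$ are compatible if and only if they give the same sign to~$p$ and their positive halves are nested.
\item If~$Y$ separates~$p$ from~$p+1$, a ray with a half~$D^s$ in~$[1,p-1]$ or in~$[p+2,n]$ is compatible with~$Y$ if and only if~$D \subseteq Y^s$ or~$D^s$ is apart from~$Y^s$.
\end{enumerate}

\begin{lemma}
\label{lem:list}
If~$p$ is a $-$-cut and~$\{p,p+1\}$ is a $+$-gap, then the rays are those of~$E_p$, of~$F_{p+1}$, and of
\[
\cM = \{(\one, {+-}, r) \mid r \in \cR(p,p+1)\},
\qquad
\cN = \{(\ell, {-+}, r) \mid \ell \in \cL(p+1,p),\ r \in \cR(p+1,p)\}.
\]
Every ray of~$E_p$ is compatible with every ray of~$\cM$.
\end{lemma}

\begin{proof}
If~$p \in X^+$, then~$X^-$ lies on one side of~$p$.
If~$p, p+1 \in X^-$, then~$X^+$ lies on one side of them.
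This gives the list, and the last claim follows from~(C2).
\end{proof}

\begin{proposition}
\label{prop:moves}
Equivalent irreducible diagrams have isomorphic complexes.
\end{proposition}

\begin{proof}
This is clear for the reversal and the swap, so we treat the other moves up to these two.
In each case, before and after the move, no edge joins~$[1,p-1]$ to~$[p+2,n]$.
Hence all rays of~$E_p$ are compatible with all rays of~$F_{p+1}$.

\smallskip
\emph{Switch.}
Let~$p$ be a $-$-cut or~$p = 1$, and let~$p+1$ be a $+$-cut or~$p+1 = n$.
By~(D3), the rays are those of~$E_p \cup F_{p+1}$, the rays~$(\ell,{-+},r)$ with~$\ell \in \cL(p,p)$ and~$r \in \cR(p+1,p+1)$, and~$L_p^+$.
After the switch, they are those of~$E_p \cup F_{p+1}$, the rays~$(\ell,{+-},r)$ for the same~$\ell$ and~$r$, and~$L_p^-$.
Send~$L_p^+$ to~$L_p^-$, and apply the transposition of~$p$ and~$p+1$ to all other rays.
Both~$L_p^+$ and~$L_p^-$ are compatible exactly with~$E_p \cup F_{p+1}$.
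In the middle family, the point of~$\{p,p+1\}$ with sign~$s$ has the $s$-neighbors of~$p$ on the left and those of~$p+1$ on the right.
By~(C1) and~(C2), the map is an isomorphism.

\smallskip
\emph{Flip.}
We are in the situation of Lemma~\ref{lem:list}.
By~(D3), $p$ and~$p+1$ have the same neighbors on the right in both graphs, and the same $+$-neighbors on the left.
After the flip, the same holds with the signs exchanged.
Fix~$E_p \cup F_{p+1}$, and send
\[
(\one,{+-},r) \mapsto (\zero,{-+},r)
\qquad\text{and}\qquad
(\ell,{-+},r) \mapsto (\ell,{+-},r).
\]
By Lemma~\ref{lem:list} and its swapped version, this is a bijection, and~$E_p$ is compatible with~$\cM$ and with its image.
All other compatibilities are preserved by~(C1) and~(C2).

\smallskip
\emph{Twist.}
Now~$p+1$ is also a $-$-cut, and the junction~$p+1$ is free.
So~$E_p \cup \cN = E_{p+1}$, and all these rays are compatible with~$F_{p+1}$.
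Fix~$F_{p+1}$, exchange the two halves of each ray of~$E_{p+1}$, and send~$(\one,{+-},r)$ to~$(\zero,{-+},r)$.
The compatibilities inside~$E_{p+1}$ are preserved, since the diagram induced on~$[p+1]$ is swapped.
The rays of~$\cM$ are compatible with all of~$E_p$ and none of~$\cN$, and the same holds for the images.
Finally, $p$ has the same right $+$-neighbors as~$p+1$ before the twist, and the same right $-$-neighbors after it.
So~(C1) and~(C2) again give the remaining compatibilities.
\end{proof}

\begin{remark}
\label{rem:thin}
The isomorphism of a flip or a twist changes the thinness of exactly two rays.
These are the thin ray~$(\one,{+-},\one)$ and the non-thin ray~$(\one,{+-},\zero) = L_p^+$.
\end{remark}

\section{Rigidity}
\label{sec:rigidity}

We now prove the converse of Proposition~\ref{prop:moves}.

\begin{proposition}
\label{prop:rigidity}
Irreducible diagrams with isomorphic complexes are equivalent.
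\end{proposition}

Let~$\phi \colon \Delta(w) \to \Delta(w')$ be an isomorphism.
By dimension, both diagrams are on the same set~$[n]$, and we may assume that~$n \ge 3$.
We freely apply moves to~$w$ or~$w'$, composing~$\phi$ with the isomorphisms of Section~\ref{sec:moves}.
Primed symbols refer to~$w'$.
We successively arrange that~$\phi$ preserves sides (Section~\ref{subsec:sides}), that it preserves the bent pairs at the cuts (Section~\ref{subsec:signs}), and that it is induced by a permutation (Section~\ref{subsec:points}).

\subsection{Recovering the sides}
\label{subsec:sides}

We say that~$\phi$ \defn{preserves sides} if two rays lie on the same side of a ray~$X$ exactly when their images lie on the same side of~$\phi(X)$.
A ray~$X$ is \defn{bad} if its link has exactly two factors, and exactly one of~$X$ and~$\phi(X)$ is thin.

\begin{lemma}
\label{lem:attach}
Assume that~$X^s$ carries a left flap at~$p$, and that~$Z = L_p^s$ is not bad.
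Then~$\phi$ sends~$E_p$ and the main factor of the side~$X^s$ to the same side of~$\phi(X)$.
Consequently, $\phi$ preserves sides if there is no bad ray.
\end{lemma}

\begin{proof}
The ray~$Z$ lies in this main factor, and its link has one factor on each side.
As~$Z$ is not bad, the same is true for~$\phi(Z)$.
Any~$Y \in E_p$ and~$X$ lie on different sides of~$Z$, so~$\phi(Y)$ and~$\phi(X)$ lie on different sides of~$\phi(Z)$.
Hence~$\phi(Y)$ and~$\phi(Z)$ lie on the same side of~$\phi(X)$.
If there is no bad ray, Lemma~\ref{lem:flaps} thus shows that both~$\phi$ and~$\phi^{-1}$ send each side into a side.
\end{proof}

\begin{lemma}
\label{lem:bad}
If there is a bad ray, then a flip or a twist of~$w$ or~$w'$ decreases the number of bad rays.
\end{lemma}

\begin{proof}
Up to exchanging~$w$ and~$w'$, there is a thin bad ray~$X$.
Its two factors are a flap and a main factor.
Up to reversal and swap, it has a left flap at a $-$-cut~$p$ and~$X^- = \{p+1\}$.
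Then~$\{p,p+1\}$ is a $+$-gap.
By Lemma~\ref{lem:attach}, the ray~$Z = L_p^+$ is bad.
So~$X' = \phi(Z)$ is thin with two factors.
We normalize~$w'$ in the same way, so that~$X'$ has a left flap at~$p'$, and we let~$Z' = L_{p'}^+$.

We first show that~$\phi(X) = Z'$.
The set~$\phi(E_p)$ is a factor of the link of~$X'$, and it is the side of~$\phi(X)$ that does not contain~$X'$.
Assume that it is the main factor of~$X'$.
Then~$\phi(X) \in E'_{p'}$ has a half~$D \subseteq [1,p'-1]$.
The side~$D$ does not contain~$X'$, so it is~$\phi(E_p)$.
But this side is contained in~$E'_{p'}$, a contradiction.
Hence~$\phi(E_p) = E'_{p'}$, and~$p = p'$ by dimension.
The same argument for~$\phi^{-1}$ and~$X'$ shows that~$\phi^{-1}(Z')$ is thin with flap~$E_p$.
The only such ray is~$X$.

Thus~$\phi$ exchanges the roles of~$X$ and~$Z$.
By Lemma~\ref{lem:list}, the rays incompatible with both~$X$ and~$Z$ are those of~$\cN$.
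The rays incompatible with~$X$ only, and with~$Z$ only, form the sets
\[
P = \{(\one,{++},r) \mid r \in \cR(p+1,p+1),\ r \ne \one\}
\quad\text{and}\quad
Q = \{(\zero,{--},r) \mid r \in \cR(p,p+1),\ r \ne \zero\}.
\]
So~$\phi(\cN) = \cN'$, $\phi(P) = Q'$ and~$\phi(Q) = P'$.
As~$\cR(p,p+1) \subseteq \cR(p+1,p+1)$, we have
\[
|Q| \le |P| = |Q'| \le |P'| = |Q|.
\]
Hence~$\cR(p,p+1) = \cR(p+1,p+1)$.
Testing this on~$r = [k,n]$ shows that~$p$ and~$p+1$ have the same $+$-neighbors on the right.
By~(D3), no $+$-gap starts at~$p+1$.
The same holds in~$w'$.
If~$p+1$ is a $-$-cut in one of the two diagrams, then its junction~$p+1$ is free, and we twist this diagram.

Assume now that~$p \sim_- p+2$ in both diagrams.
Then~$\cL(p+1,p)$ and~$\cR(p+1,p)$ both contain~$\zero$ and~$\one$.
By~(C1), the only rays of~$\cN$ compatible with all the others are
\[
N_0 = (\zero,{-+},\zero) \quad\text{and}\quad N_1 = (\one,{-+},\one),
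\]
which have the halves~$\{p+1\}^+$ and~$\{p\}^-$ respectively.
The ray~$N_1$ is compatible with all of~$Q$, while~$N_1'$ is incompatible with~$(\one,{++},\zero) \in P'$.
Hence~$\phi(N_1) = N_0'$ and~$\phi(N_0) = N_1'$.

The ray~$N_0'$ is incompatible with all of~$Q'$, so~$N_1$ is incompatible with all of~$P$.
Testing this on~$r = [p+2,k-1]$ shows that each $-$-neighbor~$k \ge p+2$ of~$p+1$ is a $-$-neighbor of~$p$.
So no gap of either sign starts at~$p+1$.
A gap containing~$p+1$ and~$p+2$ cannot contain~$p$, so the junction~$p+1$ is free.

Finally, the numbers of rays of~$E_p$ incompatible with~$N_0$ and with~$N_1$ are~$|\cL(p+1,p)|-1$ and~$|\cL(p,p)|-1$.
The first is at most the second, in both diagrams, and~$\phi$ exchanges them.
So~$\cL(p+1,p) = \cL(p,p)$.
Testing this on~$\ell = [k]$ shows that no $+$-gap ends at~$p$, so the junction~$p-1$ is free.
We can therefore flip~$w$.

In all cases, Remark~\ref{rem:thin} shows that the move repairs the bad rays~$X$ and~$Z$ and creates no new one.
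\end{proof}

\subsection{Recovering the signs}
\label{subsec:signs}

By Lemmas~\ref{lem:attach} and~\ref{lem:bad}, we may assume that~$\phi$ preserves sides.
It then matches the two halves of~$X$ with those of~$\phi(X)$.
This map on halves preserves apartness, and it preserves sizes by Lemma~\ref{lem:side}.
Let~$\eps(X) = +$ if it keeps the signs of the halves of~$X$, and~$\eps(X) = -$ otherwise.
A diagram with~$c$ cuts has~$2n-c$ thin rays, so~$w$ and~$w'$ have the same number of cuts.

A pair of apart halves is \defn{tight} if it misses exactly one point.
We note two facts.
\begin{enumerate}[(T1)]
\item The bent tight pairs are the pairs~$([1,p-1]^s, [p+1,n]^s)$ where~$p$ is an $s$-cut. In particular, a half belongs to at most one of them.
\item If~$p$ is an $s$-cut, then~$[1,p-1]^s$ forms a tight pair with exactly two halves, namely~$[p+1,n]^+$ and~$[p+1,n]^-$.
\end{enumerate}
A cut is \defn{defective} if the image of its bent tight pair is straight.
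The junction~$k$ is \defn{split} if~$\eps(L_k^+) \ne \eps(L_k^-)$.
Equivalently, the images of~$[k+1,n]^+$ and~$[k+1,n]^-$ have the same sign.

\begin{lemma}
\label{lem:split}
Let~$p$ be an $s$-cut of~$w$.
\begin{enumerate}[(i)]
\item If the junction~$p$ is split, then both pairs of~\textup{(T2)} have straight images, so~$p$ is defective.
\item If~$p$ is defective and the junction~$p$ is not split, then~$([1,p-1]^s,[p+1,n]^{-s})$ has a bent image.
\item If~$p$ is defective, then one of the junctions~$p-1$ and~$p$ is split.
\item If the junction~$p$ is split, then no long gap ends at~$p$.
\item If the junction~$p$ is split, then~$p+1$ is a cut or~$p+1 = n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts~(i) and~(ii) follow directly from~(T1) and the definitions.

\smallskip
(iii) Assume that neither junction is split.
By~(ii) and up to reversing~$w'$, the image of the pair $([1,p-1]^s,[p+1,n]^{-s})$ is~$([1,p-1]^t,[p+1,n]^t)$, where~$p$ is a $t$-cut of~$w'$.
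By~(T2), the image of~$[p+1,n]^s$ is~$[p+1,n]^{-t}$.
By the mirror of~(ii), this half belongs to a bent tight pair.
So~$p$ is a double cut of~$w'$, a contradiction.

\smallskip
(iv) Let~${]i,p+1[}$ be a long gap, necessarily of sign~$-s$.
The ray~$W$ with~$W^s = {]i,p[}$ has the right flap~$F_p$.
This flap is also the side of~$X = L_{p-1}^s$ that does not contain~$W$.
Moreover, $X$ and~$F_p$ lie on the same side of~$W$, in different factors.
The same holds for their images.

If~$\phi(X)$ belonged to a flap of~$\phi(W)$, then its side~$\phi(F_p)$ would be contained in this flap, as in the proof of Lemma~\ref{lem:bad}.
So~$\phi(X)$ lies in the main factor, and~$\phi(F_p)$ is a flap.
Up to reversal, $\phi(F_p) = E'_q$, where~$q-1 = n-p$ by dimension.
The complement of~$\phi([p+1,n]^\pm)$ contains a half of~$\phi(W)$, hence a point~$\ge q$.
Therefore~$\phi([p+1,n]^\pm)$ is itself contained in~$[1,q-1]$, and equals it by size.
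These two distinct halves thus have opposite signs, and the junction~$p$ is not split.

\smallskip
(v) Assume that~$p+1 < n$, and restrict~$\phi$ to the side~$[p,n]$ of~$L_{p-1}^s$.
By Lemma~\ref{lem:side}, we get an isomorphism from the complex of the diagram induced on~$[p,n]$ to the complex of a diagram~$v$ on a set~$U$, which still preserves apartness and sizes.
As the junction~$p$ is split, it sends~$\{p\}^+$ and~$\{p\}^-$ to two singletons of the same sign, say~$\{q\}^+$ and~$\{q'\}^+$ with~$q < q'$.
On~$[p,n]$, the rays of~$\{p\}^+$ and~$\{p\}^-$ are incompatible, no third ray is incompatible with both, and each of their links has a single factor.
The same is thus true in~$v$.
In particular, $q \sim_+ q'$.

We claim that~$U \ssm \{q,q'\}$ is connected in the negative graph of~$v$.
Since~$U \ssm \{q\}$ and~$U \ssm \{q'\}$ are, the contrary gives consecutive points~$a < q < q' < c$ of~$U$ with~$a \not\sim_- c$.
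The ray with positive half~$U \cap [a]$ is incompatible with the ray of~$\{q\}^+$, hence compatible with that of~$\{q'\}^+$.
So~$a \not\sim_+ q'$.
Then~$q$ is a double cut of~$v_{U \ssm \{q'\}}$, and the link of the ray of~$\{q'\}^+$ has several factors.
This proves the claim.

Thus~$(U \ssm \{q,q'\})^-$ is a half apart from both~$\{q\}^+$ and~$\{q'\}^+$.
Its preimage is a half of size~$n-p-1$ apart from both~$\{p\}^+$ and~$\{p\}^-$.
It can only be~$[p+2,n]$, and~$p+1$ is a cut.
\end{proof}

\begin{lemma}
\label{lem:defective}
If~$w$ has a defective cut, then either~$w$ and~$w'$ are equivalent, or a sequence of switches of~$w$ decreases the number of defective cuts.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}\,(iii), some split junction is next to a cut.
Consider the maximal interval of split junctions containing it.
By Lemma~\ref{lem:split}\,(v) and its mirror, all points next to these junctions are cuts, except~$1$ and~$n$.

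Assume first that all junctions are split.
Then all points of~$[2,n-1]$ are cuts of~$w$, hence also of~$w'$.
By Lemma~\ref{lem:split}\,(iv), $w$ has no long gap, so no ray of~$w$ has a flap.
Then no ray of~$w'$ has a flap.
So~$w'$ has no long gap, since such a gap would end at a cut and give a ray~$W$ as in the proof of Lemma~\ref{lem:split}\,(iv).
Any two such diagrams are related by switches.

Otherwise, up to reversal and swap, there is a $+$-cut~$j$ such that the junction~$j$ is split and the junction~$j-1$ is not.
Up to swapping~$w'$, we have~$\eps(L_{j-1}^\pm) = +$.
Let~$i$ be maximal such that the points~$j,\dots,i$ are $+$-cuts and the junctions~$j,\dots,i$ are split.
By Lemma~\ref{lem:split}\,(i), we have~$\eps(L_k^+) = +$ and~$\eps(L_k^-) = -$ for~$j \le k \le i$.

We claim that~$i+1$ is not a $+$-cut.
Let~$A_k = \phi([k]^+)$ and~$B_k = \phi([k]^-)$.
By the mirror of Lemma~\ref{lem:split}\,(ii), the pair~$([j-1]^-,[j+1,n]^+)$ has a bent image.
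Up to reversing~$w'$, we thus have~$B_j = [j]$ as sets, and~$A_{j-1} = [j-1]$ by the mirror of~(T2).
For~$j \le k \le i$, the halves~$A_k$ and~$B_k$ are both positive, so they are distinct sets of size~$k$.
As~$\phi$ preserves apartness, both contain~$A_{k-1}$, and~$B_k$ contains~$B_{k-1}$.
Hence~$j \in B_k$.
If~$j \notin A_{k-1}$, then~$B_k = A_{k-1} \cup \{j\}$, so~$j \notin A_k$.
By induction, $A_i$ contains~$1$ but not~$j$, and has size~$i \ge j$.
It is therefore neither an initial nor a final interval of~$[n]$.
However, if~$i+1$ were a $+$-cut, it would be defective by the mirror of Lemma~\ref{lem:split}\,(i), and the junction~$i+1$ would not be split.
By Lemma~\ref{lem:split}\,(ii), the half~$A_i$ would belong to a bent tight pair, contradicting~(T1).

So~$i+1$ is a $-$-cut or~$i+1 = n$.
A long gap containing~$i$ would have to end at~$i$, and a long gap containing~$i+1$ would have to start at~$i+1$.
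Lemma~\ref{lem:split}\,(iv) and its mirror exclude both.
We can thus switch at the junction~$i$.
The isomorphism of this switch preserves sides.
It sends~$L_i^-$ to~$L_i^+$ with a change of sign, and it fixes the rays~$L_k^\pm$ for~$k \ne i$ with their signs.

If~$i > j$, the junction~$i-1$ is still split and now lies between a $+$-cut and a $-$-cut.
We can then switch there for the same reason, and continue down to the junction~$j$.
At the end, $j$ is a $-$-cut with~$\eps(L_{j-1}^-) = \eps(L_j^+) = +$, so it is not defective.
All cuts in~$[j,i+1]$ were defective at the start, and the other cuts keep their status.
\end{proof}

\subsection{Recovering the points}
\label{subsec:points}

By Lemma~\ref{lem:defective}, we may assume that no cut of~$w$ is defective.
As~$w$ and~$w'$ have the same number of cuts, $\phi$ is then a bijection between their bent tight pairs.

\begin{lemma}
\label{lem:constant}
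The sign~$\eps$ is constant.
\end{lemma}

\begin{proof}
Assume the contrary.
As~$\Delta(w)$ is connected, some pair~$(A,B)$ of apart halves is bent while its image is straight, or conversely.
Choose one that misses as few points as possible.
Up to exchanging~$w$ and~$w'$, it is bent in~$w$, with sign~$s$ and with~$A$ to the left of~$B$.
Choose an $s$-gap~${]i,k[}$ with~$\max A \le i < k \le \min B$.
If~$A \ne [i]$, then one of the pairs~$(A,[i+1,n]^{-s})$ and~$([i]^s,B)$ also changes type, and both miss fewer points.
So~$A = [i]$, and similarly~$B = [k,n]$.
The pair is not tight, so~$k \ge i+3$.

Say that a ray lies \defn{between}~$A$ and~$B$ if one of its halves is apart from~$A$ and the other is apart from~$B$.
There is no such ray.
Indeed, its half of sign~$s$ would contain a point of~${]i,k[}$, and all these points are $s$-adjacent to both~$A$ and~$B$.
Moreover, the rays of~$A$ and~$B$ have no flap.
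Both properties pass to the images~$A'$ and~$B'$, which have opposite signs.
Let~$Z = [n] \ssm (A' \cup B')$, so that~$|Z| \ge 2$.
Up to swapping~$w'$ and exchanging the names, we may take~$A'$ to be either of the two images, and to be positive.
We reach a contradiction by finding a flap, or a ray~$W$ with~$A' \subsetneq W^+$ and~$B' \subsetneq W^-$.

If~$1, n \in Z$, let~$z$ be maximal with~$[z] \subseteq Z$.
We may assume that~$z+1 \in A'$.
Then~$W^+ = A' \cup [z]$ defines such a ray.

Otherwise, up to reversal, $z = \min Z > 1$, and we may assume that~$z-1 \in A'$.
Let~$C = [n] \ssm A'$.
If~$C \ssm \{z\}$ is connected in the negative graph, take~$W^+ = A' \cup \{z\}$.
If not, $z$ has a predecessor~$b$ and a successor~$c$ in~$C$, with~$b \not\sim_- c$.
Then~$b \in B'$ and~$B' \subseteq [1,z-1]$.
If~$z-1 \sim_+ z+1$, take~$W^- = B' \cup \{z\}$.
If not, $z$ is a $+$-cut, so~$A' \subseteq [1,z-1]$ and~$c = z+1$.
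The ray~$(A',C)$ then has a right flap at~$z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
By Lemma~\ref{lem:constant} and up to swapping~$w'$, the map~$\phi$ preserves the signs of all halves.
Consider a maximal face~$T$, seen as a tree by Proposition~\ref{prop:complex}.
A point of~$[n]$ selects one half in each ray of~$T$, and no two selected halves are apart.
Conversely, each such selection comes from a unique point, by the Helly property of subtrees.
So there is a unique permutation~$\sigma_T$ with~$\phi(X)^s = \sigma_T(X^s)$ for all~$X \in T$.

Let~$T$ and~$T'$ be adjacent maximal faces, whose cones meet along~$x_i = x_j$.
Their common rays separate all pairs of points except~$\{i,j\}$, so~$\sigma_T$ and~$\sigma_{T'}$ agree outside~$\{i,j\}$.
The two exchanged rays give opposite signs to~$i$, and their images likewise give opposite signs to~$\sigma_T(i)$.
Hence~$\sigma_T = \sigma_{T'}$.
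As the quotient graph is connected, $\phi$ is induced by a single permutation~$\sigma$.

Two points~$i < k$ are non-adjacent in~$G^s$ if and only if they lie in two apart halves of sign~$s$, since one can take~$[i]$ and~$[k,n]$.
So~$\sigma$ is an isomorphism from~$G^s$ to~$G'^s$ for both signs.
Up to reversing~$w'$, we have~$\sigma(1) < \sigma(n)$.

In a connected graph, an ordering as in the definition of diagrams is unique up to reversal and up to permuting vertices with the same closed neighborhood~\cite{DHH96}.
If~$G^s$ is not complete, then~$1$ and~$n$ have different closed neighborhoods, so the reversal is excluded and~$G^s = G'^s$.
This equality is obvious if~$G^s$ is complete.
Hence~$w = w'$.
\end{proof}

\section{Enumeration}
\label{sec:enumeration}

We count the regular quotient graphs exactly (Section~\ref{subsec:regular}), and then estimate the number of all quotient graphs (Section~\ref{subsec:all}).

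\subsection{Regular quotient graphs}
\label{subsec:regular}

Let~$r_n$ be the number of isomorphism classes of regular quotient graphs of~$\mathfrak{S}_n$, with~$r_1 = 1$.
Let~$C_m$ be the Catalan numbers and~$\beta_m = \binom{m}{\lfloor m/2 \rfloor}$.
Define the series
\begin{gather*}
T = \sum_{m \ge 0} C_{m+1}^2 x^m,
\qquad
T_1 = \sum_{m \ge 1} C_m C_{m+1} x^m,
\qquad
T_2 = 2\sum_{m \ge 1} (C_{m-1}C_{m+1} + C_m^2) x^m, \\
T_3 = \sum_{m \ge 0} (\beta_{m+1}^2 + C_{m+1}) x^m,
\qquad
T_4 = 2\sum_{m \ge 1} (\beta_{m-1}\beta_{m+1} + C_m) x^m,
\end{gather*}
then
\begin{align*}
y &= T_1/T, & \rho &= (1-x)^{-2} + (1-x^2)^{-1}, \\
k &= 2x^2 + x^2(T_2 - 4yT_1 - 4x), & h &= 2x(y-x) - k, \\
f &= 1 - 1/T - 3x - 2x^2 - 2h - k, & g &= 2x^2 + \textstyle\sum_{m \ge 1} C_{m-1}x^m, \\
e &= T_3/T(x^2) - 2 - 4x, & v &= 2x^2 + x^2\big(T_4 - 2y(x^2)T_3 - 4x\big),
\end{align*}
and finally the matrices and the row vector
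\[
B = \begin{pmatrix} g + \frac{h+k}{2} & \frac{f-g+h}{2} \\[2pt] h + \frac{k}{2} & f + \frac{h}{2} \end{pmatrix},
\qquad
R = \begin{pmatrix} \frac{1}{1-x^2} & \frac{x}{(1-x)(1-x^2)} \\[2pt] 0 & \frac{1}{(1-x)^2} \end{pmatrix},
\qquad
\pi = (1,0)(\mathrm{Id} - BR)^{-1}.
\]

\begin{theorem}
\label{thm:count}
We have~$\sum_{n \ge 1} r_n z^{n-1} = \prod_{m \ge 0} (1-z^{m+1})^{-i_m}$, where
\[
\sum_{m \ge 0} i_m x^m = \frac{1}{1-x} + \frac{\pi B}{2(1-x)^2}\begin{pmatrix} 1 \\ 1 \end{pmatrix} + \frac{\pi(x^2)}{2(1-x^2)} \left[ \begin{pmatrix} e/2 \\ e - v/2 \end{pmatrix} + B(x^2) \begin{pmatrix} \rho/2 \\ \rho \end{pmatrix} \right].
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that~$i_m$ counts the classes of irreducible diagrams on~$[m+2]$.
The variable~$x$ marks the~$m$ interior points.
Splitting them at the free junctions writes a diagram as an arbitrary sequence of \defn{atoms}.
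A \defn{block} is an atom that is not a single point forming a cut.
The irreducible diagrams without blocks form one class for each~$m$, which gives the first term.

\smallskip
\emph{Counting blocks.}
A block is \defn{right open} if its last two points are cuts and form a gap.
\defn{Left open} is defined by reversal, and a block is \defn{closed} if it is neither.
There are~$C_{m+1}$ antichains of subintervals of~$[m]$.
Among them, $C_m$ contain~$\{1\}$, $C_{m-1}$ contain~$\{1\}$ and~$\{m\}$, and~$C_m$ contain no singleton.
Also, $\beta_{m+1}$ are symmetric, and~$\beta_{m-1}$ of these contain~$\{1\}$.

Hence~$T$ counts diagrams, $1 - 1/T$ counts atoms, and~$1 - 1/T - 3x$ counts blocks.
The series~$T_1$ counts diagrams ending with a $+$-cut, so~$y$ counts such atoms.
The series~$T_2$ counts diagrams with a chosen signed cut at each end, so~$T_2 - 4yT_1 - 4x$ counts the irreducible atoms with a cut at each end.
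Deleting the last point is a bijection from right open blocks to irreducible atoms ending with a cut.
So~$2x(y-x)$ counts right open blocks.
Deleting both ends shows that~$k$ counts the blocks open on both sides, and~$h$ counts those open on one given side only.
Flips identify four closed blocks of size two in pairs.
Thus~$f$ counts closed blocks up to flips.
The blocks fixed by the swap are counted by~$\sum C_{m-1}x^m$, so~$g$ counts the swap-invariant closed blocks up to flips.

Now count an object once if it is fixed by the reversal, and once more if it is fixed by the reversal composed with the swap.
With this convention, $T_3$ counts diagrams, and~$T_4$ counts diagrams with a chosen signed cut at the start.
Removing the outer atoms in pairs shows that~$e$ counts blocks, and that~$v$ counts the blocks open on both sides.
The blocks that can be flipped do not contribute, even up to flips.

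\smallskip
\emph{Classes without reversal.}
Up to switches and flips, an irreducible diagram with a block is a sequence of blocks, taken up to flips, separated by \defn{runs} of cuts.
It is preceded and followed by a string of cuts.
A run only remembers its numbers of $+$-cuts and $-$-cuts, and the two outer strings only remember their lengths.
Break this sequence into \defn{segments}, after each right open block and before each left open block.
Twists and the swap generate exactly the independent swaps of the segments.

Read the sequence from left to right.
We are in state~$1$ if the part of the current segment read so far is fixed by the swap, and in state~$2$ otherwise.
The next block or run is chosen up to swap in state~$1$, and freely in state~$2$.
A new segment starts in state~$1$, and an open block is never fixed by the swap.
So the transfer matrices for a block and for a run are~$B$ and~$R$.
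The classes for all moves except the reversal are thus counted by~$\pi B (1,1)^{\mathsf T}/(1-x)^2$.

\smallskip
\emph{Reversal.}
It remains to average this series with that of the classes fixed by the reversal.
Such a class is given by its left part, counted twice in the size, and by a central block or run.
Runs are counted by~$\rho$ with the above convention, and closed blocks by~$e-v$.
In state~$2$, the rest of the central segment is either the mirror image or the swapped mirror image of its beginning.
So the center is counted by the full series~$\rho$ or~$e-v$.
In state~$1$, it is chosen up to swap and is counted by half of this series.
A central block open on both sides is a segment by itself, and is counted by~$v/2$ in both states.
This gives the last term.
\end{proof}

\begin{example}
The first values are given below.
Those of~$r_n$ for~$n \le 7$ agree with~\cite[Table~1]{HM21}.
\[
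\begin{array}{c|cccccccc}
n & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 \\
\hline
\text{simple congruences} & 1 & 4 & 25 & 196 & 1764 & 17424 & 184041 & 2044900 \\
i_{n-2} & 1 & 2 & 7 & 38 & 270 & 2466 & 25676 & 288444 \\
r_n & 1 & 3 & 10 & 51 & 335 & 2909 & 29412 & 325594
\end{array}
\]
\end{example}

\begin{corollary}
For~$n \ge 2$, we have~$C_{n-2}^2/4 \le r_n \le C_{n-1}^2$.
In particular, $r_n = \Theta(16^n/n^3)$.
\end{corollary}

\begin{proof}
There are~$C_{n-1}^2$ diagrams on~$[n]$.
Among them, $C_{n-2}^2$ have no cut, and only the reversal and the swap apply to these.
\end{proof}

\subsection{All quotient graphs}
\label{subsec:all}

Let~$q_n$ be the number of isomorphism classes of quotient graphs of~$\mathfrak{S}_n$, regular or not.
There are doubly exponentially many congruences~\cite{HM21}, and we show that this growth survives up to isomorphism.

\begin{proposition}
For~$n \ge 4$, we have~$2^{2^{n-2}-2}/(n!)^{2n-4} \le q_n \le 2^{2^n}$.
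In particular, $q_n = 2^{\Theta(2^n)}$.
\end{proposition}

\begin{proof}
There are fewer than~$2^n$ arcs, which gives the upper bound.
For a family~$\mathcal{F}$ of nonempty proper subsets of~$[2,n-1]$, consider the congruence that contracts exactly the arcs~$(1,n,A,B)$ with~$A \in \mathcal{F}$.
Its graph~$\Gamma$ is obtained from the graph of the permutahedron by contracting a matching.
An uncontracted vertex has degree~$n-1$.
At a contracted edge, the~$n-3$ or fewer adjacent transpositions that commute with it each give one neighbor, and the two others each give two.
There are exactly~$n-4$ of the first kind, so a contracted vertex has degree~$n$.

Fold~$\mathfrak{S}_n$ by exchanging the values~$1$ and~$n$ whenever~$n$ precedes~$1$.
This map sends edges to edges or to vertices, and it factors through~$\Gamma$.
Hence two permutations in which~$1$ precedes~$n$ have the same distance in~$\Gamma$ as in the permutahedron.

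For each~$j \in [2,n-1]$, mark in~$\Gamma$ a permutation starting with~$1j$, and its neighbor starting with~$j1$.
The distances from a contracted vertex to these two marks tell whether~$j$ precedes~$1$ in it.
So~$\mathcal{F}$ is determined by the abstract graph~$\Gamma$ with~$2n-4$ marked vertices.
Each isomorphism class therefore arises from at most~$(n!)^{2n-4}$ of the~$2^{2^{n-2}-2}$ families~$\mathcal{F}$.
\end{proof}

\end{document}
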